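\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Gsk}{G_{\mathrm{SK}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Heis}{Heis}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Id}{id}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{rem}[Th]{Remark}
\numberwithin{equation}{section}

\title{Hesse potentials and the ASK/PSK-correspondence}
\author{Claude}
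\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the ASK/PSK-correspondence of Cort\'es, Dieterich and Mohaupt. Their holonomy hypothesis is shown to mean precisely that a Hesse potential $\psi$ of the affine special K\"ahler metric is single-valued. Both the metric and the flat connection of the cone can be written in terms of $\psi$, so that no transition functions are needed to define them globally. The projective special K\"ahler metric has the K\"ahler potential $-\log|\psi|$. For the rigid r-map one finds $\psi=-4(h+c)$. This yields the deformed supergravity r-map, whose completeness follows by comparison with a product metric.
\end{abstract}

\tableofcontents

\section*{Introduction}
A cubic polynomial $h$ on a suitable cone $U\subset\bR^n$ gives rise to two geometries on the tube $\bR^n+iU$: an affine special K\"ahler (ASK) structure, by the rigid r-map, and a projective special K\"ahler (PSK) structure, by the supergravity r-map of \cite{dWVP92}. Cort\'es, Dieterich and Mohaupt \cite{CDM18} explained the passage from the first to the second as an instance of a general construction. Starting from an affine special K\"ahler manifold $M$ and a germ $u$ of a Lagrangian immersion with prepotential, they obtain a conical affine special K\"ahler manifold $\hat M_u$, and hence a projective one $\bar M_u$:
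\[
\xymatrix@C=5pc{
(M,u) \ar@{|->}[r]^-{\text{conification}} \ar@{|->}[dr]_-{\text{ASK/PSK}} & \hat M_u \ar@{|->}[d]^-{/\bC^*}\\
& \bar M_u
}
\]
Their main theorem \cite[Theorem 4.11]{CDM18} asserts that $\hat M_u$ exists globally under a holonomy condition. Its principal application \cite[Theorem 6.2]{CDM18} is a one-parameter deformation of the supergravity r-map, which preserves completeness when the parameter is negative. In this paper we reprove both results in full, see Theorems \ref{thm:main} and \ref{thm:rmap}.

The proof in \cite{CDM18}, which is also the route taken in the review \cite{CM20}, glues local cones by group theory. One constructs a representation of $\Sp(\bC^{2n})\ltimes\Heis_{2n+1}(\bC)$ on $\bC^{2n+2}$ and an action of this group on Lagrangian submanifolds with potentials, and shows that conification intertwines the two. One then transfers the action to immersions with prepotentials, organizes their germs into a flat principal bundle, and reduces that bundle to its holonomy group.

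We replace these steps by the study of one real function. The local cones have K\"ahler potentials of the form $|z^0|^2\psi$. Differentiating $\psi$ once gives the identity \eqref{eq:key}, from which we read off two facts. First, $\psi$ is a Hesse potential, that is, $\nabla d\psi=g$. Second, the affine coordinates of the cone are determined, up to real linear combinations, by $\psi$ and its first derivatives. Thus the entire structure of the cone depends only on $\psi$, and it is defined globally as soon as $\psi$ is. The group appears only in the wording of the hypothesis, which turns out to be equivalent to the single-valuedness of $\psi$; its multiplication law is never used. As a by-product, the domain of the correspondence, originally defined by analytic continuation, is identified as a connected component of
\[
\{\psi\neq0,\ g(\grad\psi,\grad\psi)\neq2\psi\}.
\]
For the r-map these inequalities become $h+c\ne0$ and $h-2c\ne0$, which accounts for the two kinds of boundary found in \cite{CDM18}.

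Let us specify what is taken from earlier work. The local cone \eqref{eq:Phi} and the expression for its K\"ahler potential are those of \cite{CDM18}. That special K\"ahler metrics are Hessian is an observation of Hitchin, see \cite[Proposition 1.24]{F99}. The formula for the Hesse potential in terms of the prepotential is proven in \cite{C02}, and its symplectically invariant form occurs, up to a constant factor, in \cite[Eq.~(2.7)]{CdWM12}. Our contribution is to recognize this function in the conification and to show that it determines the cone and encodes the holonomy condition. The completeness argument is closer to the original one: it merges the two estimates and the case distinction in the proof of \cite[Theorem 5.5]{CDM18} into a single inequality, and then passes to the tube as in \cite{CHM12}. Apart from textbook facts, the only result used without proof is the realization theorem of \cite{ACD02}, Proposition \ref{prop:acd} below, which is also the starting point of \cite{CDM18}.

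\section{Preliminaries}
We fix the notation and recall the notions which enter the statement of the correspondence. Metrics may have any signature. For a real function $K$ on a complex manifold we write $L(K)=\sum \frac{\partial^2K}{\partial z^j\partial\bar z^l}\,dz^jd\bar z^l$ for its Levi form, regarded as a real symmetric tensor field.

\begin{Def}
A pseudo-K\"ahler manifold $(M,J,g)$ with a flat torsion-free connection $\nabla$ is \emph{affine special K\"ahler} if $\omega=g(\cdot,J\cdot)$ is $\nabla$-parallel and $d^\nabla J=0$. It is \emph{conical} if it is equipped with a vector field $\xi$ for which $g(\xi,\xi)$ has no zeros and $\nabla\xi=D\xi=\Id$, with $D$ the Levi-Civita connection. If, moreover, $\xi$ and $J\xi$ generate a principal $\bC^*$-action, then $M/\bC^*$ with the metric induced by $-L(\log|g(\xi,\xi)|)$ is called \emph{projective special K\"ahler}.
\end{Def}

On $\bC^{2n}$, with coordinates $(z,w)$, consider $\Omega=\sum dz^j\wedge dw_j$ and the Hermitian form $\gamma(v,v')=i\Omega(v,\overline{v'})$. A holomorphic map $\phi=(z,w):M\to\bC^{2n}$, where $n=\dim_\bC M$, is a \emph{K\"ahlerian Lagrangian immersion} if $\phi^*\Omega=0$ and
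\[
g:=\Re\phi^*\gamma=L(\gamma(\phi,\phi))
\]
is non-degenerate. Throughout we write $\phi=a+ib$ with $a,b:M\to\bR^{2n}$. The following facts from \cite{ACD02} are quickly verified.

\begin{Lem}\label{lem:induced}
A K\"ahlerian Lagrangian immersion satisfies
\begin{equation}\label{eq:g}
g(X,Y)=2\Omega(da(X),db(Y)).
\end{equation}
The map $a$ is a local diffeomorphism, and $g$ is affine special K\"ahler for the connection defined by $\nabla da=0$. If $d\phi(\xi)=\phi$ for a vector field $\xi$, then $\nabla\xi=D\xi=\Id$.
\end{Lem}
\begin{proof}
Adding $\Im\phi^*\Omega=0$ to $\Re\phi^*\gamma$ gives \eqref{eq:g}. Since $db\circ J=da$, we get $\omega=2a^*\Omega$. Hence $a$ is a local diffeomorphism and $\omega$ is closed and parallel. The form $da\circ J=-db$ is closed, which means $d^\nabla J=0$. If $d\phi(\xi)=\phi$, then $da(\xi)=a$, so $\nabla\xi=\Id$. Finally, by the Gau{\ss} formula, $d\phi(D_X\xi)$ is the tangential part of $X(d\phi(\xi))=d\phi(X)$.
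\end{proof}

\begin{Prop}[\cite{ACD02}]\label{prop:acd}
The structure of a simply connected affine special K\"ahler manifold is induced in this way by a K\"ahlerian Lagrangian immersion $\phi$. The immersions inducing it are the maps $S\phi+v$ with $S\in\Sp(\bR^{2n})$ and $v\in\bC^{2n}$.
\end{Prop}

From now on $M$ is a connected affine special K\"ahler manifold.

\begin{Def}[\cite{CDM18}]
A \emph{special K\"ahler pair} $(\phi,F)$ on an open set $W\subset M$ consists of a K\"ahlerian Lagrangian immersion $\phi=(z,w)$ inducing the given structure and a function $F$ with $dF=w\cdot dz$. With $f:=2F-z\cdot w$, its \emph{conification} is the map
\begin{equation}\label{eq:Phi}
\Phi=z^0\,(1,f,\phi):\bC^*\times W\to\bC^2\times\bC^{2n},
\end{equation}
whose target carries the form $\hat\Omega=dz^0\wedge dw_0+\Omega$ and the associated Hermitian form $\hat\gamma$. The pair is \emph{non-degenerate} at $p\in W$ if, along $\bC^*\times\{p\}$, the form $\Phi^*\hat\gamma$ is non-degenerate and $\hat\gamma(\Phi,\Phi)\ne0$.
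\end{Def}

In terms of $f$, the condition on $F$ reads
\begin{equation}\label{eq:df}
df=-\Omega(\phi,d\phi).
\end{equation}
By Proposition \ref{prop:acd} and integration of \eqref{eq:df}, every germ of a pair extends to a pair on the universal cover of $M$, and any two germs at the same point are related by
\begin{equation}\label{eq:change}
\phi'=S\phi+v,\qquad f'=f+\Omega(S\phi,v)-2s,
\end{equation}
where $S\in\Sp(\bR^{2n})$, $s\in\bC$ and $v\in\bC^{2n}$. In \cite{CDM18} the triples $(S,s,v)$ form the group $\Gsk$, and those with real $s$ and $v$ form the subgroup $G$. The germs form a flat $\Gsk$-bundle, in which parallel transport is analytic continuation. We need only the resulting terminology.

\begin{Def}
Let $u$ be a germ of a special K\"ahler pair at $p\in M$. We write $\Hol_u\subset G$ if the continuation of $u$ around every loop at $p$ is related to $u$ by \eqref{eq:change} with $s$ and $v$ real. If $u$ is non-degenerate, $\dom(u)$ denotes the set of endpoints of those paths from $p$ along which the continuation of $u$ remains non-degenerate.
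\end{Def}

\section{Hesse potentials of special K\"ahler pairs}
A \emph{Hesse potential} is a real function $\psi$ with $\nabla d\psi=g$. Two Hesse potentials differ by a $\nabla$-affine function. In particular, on a connected manifold a Hesse potential is determined by any of its germs.

\begin{Prop}\label{prop:key}
Let $(\phi,F)$ be a special K\"ahler pair on a connected open set $W$, and put
\begin{equation}\label{eq:psi}
\psi:=\tfrac12\gamma(\phi,\phi)+\Im f=\Omega(a,b)+\Im f=2\Im F-2\Im z\cdot\Re w.
\end{equation}
\begin{enumerate}
\item The function $\psi$ is a Hesse potential.
\item The real span of $1,f,z^1,\dots,z^n,w_1,\dots,w_n$ depends on the pair only through $\psi$. It is the space $\Acal_\psi(W)$ of holomorphic functions $\chi$ on $W$ such that
\[
\Im\chi=\mu\psi-\tfrac12d\psi(Y)
\]
for some $\mu\in\bR$ and some vector field $Y$ with $\nabla Y=\mu\Id$.
\end{enumerate}
\end{Prop}
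\begin{proof}
The imaginary part of \eqref{eq:df} is $d\Im f=-\Omega(a,db)-\Omega(b,da)$. Therefore
\begin{equation}\label{eq:key}
d\psi=2\Omega(da,b).
\end{equation}
Since $\nabla da=0$, assertion (1) follows from \eqref{eq:g}. The solutions of $\nabla Y=\mu\Id$ are given by $da(Y)=\mu a+v$ with $v\in\bR^{2n}$. For these, \eqref{eq:key} yields
\[
\mu\psi-\tfrac12d\psi(Y)=\mu\psi-\Omega(\mu a+v,b)=\Im\bigl(\mu f-\Omega(v,\phi)\bigr).
\]
This proves (2), because the imaginary part of a holomorphic function determines it up to a real constant.
\end{proof}

We call $\psi$ the \emph{Hesse potential of the pair}. The next proposition translates the holonomy condition into this language.

\begin{Prop}\label{prop:hol}
\begin{enumerate}
\item A germ $u$ satisfies $\Hol_u\subset G$ if and only if its Hesse potential extends to a Hesse potential $\psi$ on $M$. In that case all continuations of $u$ have Hesse potential $\psi$.
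\item Every Hesse potential is locally that of a special K\"ahler pair.
\end{enumerate}
\end{Prop}
\begin{proof}
Substituting \eqref{eq:change}, with $v=v_1+iv_2$, into \eqref{eq:psi} gives
\begin{equation}\label{eq:psichange}
\psi'-\psi=2\Omega(Sa,v_2)+\Omega(v_1,v_2)-2\Im s.
\end{equation}
As $a$ is a local affine chart, every germ of an affine function is of this form, which proves (2). Moreover, \eqref{eq:psichange} vanishes as a germ exactly when $v$ and $s$ are real. Now extend $u$ to a pair on the universal cover, with Hesse potential $\tilde\psi$. We have just seen that $\Hol_u\subset G$ if and only if $\tilde\psi\circ\delta$ and $\tilde\psi$ have the same germ at the base point for each deck transformation $\delta$. Both are Hesse potentials, so this means $\tilde\psi\circ\delta=\tilde\psi$, that is, $\tilde\psi$ descends to $M$. This proves (1).
\end{proof}

\section{Conification by means of a Hesse potential}
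\subsection{The cone of a Hesse potential}
For a Hesse potential $\psi$ on $M$ we set $V:=\grad\psi$ and
\[
M_\psi:=\{\psi\ne0,\ g(V,V)\ne2\psi\}\subset M.
\]
Tangent vectors of $\bC^*\times M$ at $(z^0,p)$ are written as $\hat X=(\lambda z^0,X)$ with $\lambda\in\bC$ and $X\in T_pM$. Complex numbers act on $TM$ through $J$.

\begin{Th}\label{thm:cone}
Let $\psi$ be a Hesse potential on $M$. A special K\"ahler pair on $W$ with Hesse potential $\psi|_W$ is non-degenerate precisely at the points of $W\cap M_\psi$. The conifications of all such pairs induce one and the same conical affine special K\"ahler structure on $\bC^*\times M_\psi$. Its metric is
\begin{equation}\label{eq:ghat}
\hat g(\hat X,\hat X)=|z^0|^2\Bigl(g(X+\lambda V,X+\lambda V)+\bigl(2\psi-g(V,V)\bigr)|\lambda|^2\Bigr),
\end{equation}
and its connection is the one for which the local functions $\Re(z^0\chi)$, $\chi\in\Acal_\psi$, are affine. The projective special K\"ahler metric on the quotient $M_\psi$ is $\bar g=-L(\log|\psi|)$.
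\end{Th}
\begin{proof}
Let $\Phi$ be the conification of such a pair. By \eqref{eq:df} and \eqref{eq:psi},
\[
\hat\Omega(\Phi,d\Phi)=(z^0)^2\bigl(df+\Omega(\phi,d\phi)\bigr)=0,\qquad
\hat\gamma(\Phi,\Phi)=2|z^0|^2\psi.
\]
The exterior derivative of the first equation gives $\Phi^*\hat\Omega=0$. The second shows that $\hat g:=\Re\Phi^*\hat\gamma$ equals $2L(|z^0|^2\psi)$. Since $\Im f$ is pluriharmonic we have $2L(\psi)=g$, and hence
\[
\hat g(\hat X,\hat X)=|z^0|^2\bigl(2\psi|\lambda|^2+2g(\lambda V,X)+g(X,X)\bigr).
\]
Completing the square gives \eqref{eq:ghat}. Thus $\hat g$ is non-degenerate exactly where $g(V,V)\ne2\psi$, which proves the first assertion.

The vector field $\xi=(z^0,0)$ satisfies $d\Phi(\xi)=\Phi$ and $\hat g(\xi,\xi)=2|z^0|^2\psi$. By Lemma \ref{lem:induced}, $\Phi$ therefore induces a conical affine special K\"ahler structure over $W\cap M_\psi$. Its connection is characterized by the components of $\Re\Phi$ being affine. By Proposition \ref{prop:key}(2), these components locally span $\{\Re(z^0\chi)\mid\chi\in\Acal_\psi\}$. So the metric, the connection and $\xi$ do not depend on the pair. They are defined on all of $\bC^*\times M_\psi$, since the sets $W$ cover $M$ by Proposition \ref{prop:hol}(2). The formula for $\bar g$ follows from that for $\hat g(\xi,\xi)$.
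\end{proof}

\subsection{The correspondence}
\begin{Th}[{\cite[Theorem 4.11]{CDM18}}]\label{thm:main}
Let $u$ be a non-degenerate germ of a special K\"ahler pair at a point $p$ of a connected affine special K\"ahler manifold $M$, and suppose that $\Hol_u\subset G$. Then the conifications of the continuations of $u$ define a conical affine special K\"ahler structure on $\hat M_u=\bC^*\times\dom(u)$. In particular, $\bar M_u=\hat M_u/\bC^*\cong\dom(u)$ is projective special K\"ahler.
\end{Th}
\begin{proof}
By Proposition \ref{prop:hol}, the continuations of $u$ have a common Hesse potential $\psi$, defined on $M$. By Theorem \ref{thm:cone}, the continuation along a path remains non-degenerate if and only if the path stays in $M_\psi$. Hence $\dom(u)$ is the connected component of $p$ in $M_\psi$, and Theorem \ref{thm:cone} provides the structure.
\end{proof}

The assignment $(M,u)\mapsto\bar M_u$ is the \emph{ASK/PSK-correspondence}.

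\begin{Ex}\label{ex:quadratic}
Let $F=Q(z)+\frac i2c$ and $w=\partial F/\partial z$ on $\bC^n$, where $c\in\bR$ and $Q$ is a quadratic form with $\Im\partial^2Q$ invertible. Then $f=ic$ and $V$ is the position vector field, so that $2\psi-g(V,V)=2c$. Thus $M_\psi=\{\psi\neq0\}$ if $c\neq0$, whereas $M_\psi$ is empty if $c=0$.
\end{Ex}

\begin{rem}
The base point of the holonomy group is suppressed in the statement of \cite[Theorem 4.11]{CDM18}. It is the germ $u$, as the proof there works with the holonomy bundle through $u$. The condition cannot be imposed at another germ instead. For example, on $M=\bC^*/\{\pm1\}$ with local coordinate $\zeta$, take $Q=\frac i2z^2$, $z=\zeta-\zeta_0$ and $c=1$ in Example \ref{ex:quadratic}. For all $\zeta_0$ these germs induce the same structure on $M$ and stay non-degenerate along every path. However, $\psi=|\zeta-\zeta_0|^2+1$, and with it $\hat g(\xi,\xi)$, is single-valued only for $\zeta_0=0$.
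\end{rem}

\section{Completeness of deformed metrics on tube domains}
Let $U\subset\bR^n$ be a domain invariant under positive dilations, and let $h:U\to\bR^{>0}$ be smooth and homogeneous of degree $k>1$. Suppose that $-\partial^2h$ restricts to a Riemannian metric $g_\Hcal$ on $\Hcal=\{h=1\}$. For $c\in\bR$ put
\[
t_c:=\max\{-c,(k-1)c\},\qquad U_c:=\{h>t_c\},\qquad M_c:=\bR^n+iU_c.
\]
These are the domains considered in \cite{CDM18}. Writing $z=y+ix$ and $g'_c:=-\partial^2\log(h+c)$, we define on $M_c$
\begin{equation}\label{eq:gbarc}
\bar g_c:=-L\bigl(\log(h(x)+c)\bigr)=\tfrac14\sum(g'_c)_{jl}(x)\,(dx^jdx^l+dy^jdy^l).
\end{equation}

\begin{Prop}\label{prop:complete}
The tensor field $\bar g_c$ is a Riemannian metric, whose isometry type depends on $c$ only through its sign. It is complete if and only if $c\le0$ and $g_\Hcal$ is complete.
\end{Prop}
\begin{proof}
Identify $\bR^{>0}\times\Hcal$ with $U$ by $(t,q)\mapsto x=t^{1/k}q$, so that $h=t$ and $\partial_t=x/(kt)$. Homogeneity and Euler's identity $\partial^2h(x,\cdot)=(k-1)dh$ give
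\begin{equation}\label{eq:polar}
-\partial^2h=t\,g_\Hcal-\frac{k-1}{kt}\,dt^2,\qquad
g'_c=\frac t{t+c}\,g_\Hcal+\frac{t-(k-1)c}{kt}\,\frac{dt^2}{(t+c)^2}.
\end{equation}
Thus $g'_c$ is positive definite for $t>t_c$. If $c'=\lambda^kc$ with $\lambda>0$, then $z\mapsto\lambda z$ maps $M_c$ onto $M_{c'}$ and pulls $h+c'$ back to $\lambda^k(h+c)$. It is therefore an isometry.

Let $c\le0$ and let $g_\Hcal$ be complete. The coordinate $\rho=\log(t+c)$ identifies $U_c$ with $\bR\times\Hcal$, and \eqref{eq:polar} gives
\[
g'_c\ \ge\ g_\Hcal+\tfrac1k\,d\rho^2.
\]
So $g'_c$ is complete. Along a curve of finite length in $M_c$, the point $x$ consequently stays in a compact subset of $U_c$. There $g'_c$ dominates a positive multiple of the Euclidean metric, so $y$ stays bounded. The curve thus lies in a compact set, and $\bar g_c$ is complete.

Conversely, let $\bar g_c$ be complete. The closed submanifold $\{y=0,\ t=t_c+1\}$ is homothetic to $\Hcal$, so $g_\Hcal$ is complete. If $c$ were positive, the coefficient of $dt^2$ in $g'_c$ would be bounded as $t\searrow t_c$, and a radial segment would leave every compact set with finite length.
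\end{proof}

\section{The deformed supergravity r-map}
Now let $h$ be a cubic polynomial, so that $(\Hcal,g_\Hcal)$ is a \emph{projective special real manifold}. Its image under the \emph{supergravity r-map} is, by definition, $(M_0,\bar g_0)$. The \emph{rigid r-map} equips $M_0$ with the affine special K\"ahler structure induced by $\phi=(z,\partial F/\partial z)$, where $F=-h(z)$. In our normalization its metric is
\begin{equation}\label{eq:rigid}
g=-2\sum(\partial^2h)_{jl}(x)\,(dx^jdx^l+dy^jdy^l),
\end{equation}
which is non-degenerate by \eqref{eq:polar}.

\begin{Th}[{cf.\ \cite[Theorem 6.2]{CDM18}}]\label{thm:rmap}
For every $c\in\bR$ the special K\"ahler pair $(\phi,F-2ic)$ is non-degenerate on $M_c$, and the ASK/PSK-correspondence turns it into $(M_c,\bar g_c)$. This manifold is therefore projective special K\"ahler, and for $c=0$ it is the image of $\Hcal$ under the supergravity r-map. Parameters $c,c'$ with $cc'>0$ give isometric manifolds. The metric $\bar g_c$ is positive definite, and it is complete if and only if $c\le0$ and $(\Hcal,g_\Hcal)$ is complete.
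\end{Th}
\begin{proof}
Write $h(x)=H(x,x,x)$ with $H$ symmetric and trilinear. Then
\[
\Im F=h(x)-3H(x,y,y),\qquad \Im z\cdot\Re w=3h(x)-3H(x,y,y).
\]
By \eqref{eq:psi}, the Hesse potential of the pair is
\[
\psi=-4\bigl(h(x)+c\bigr).
\]
Euler's identity and \eqref{eq:rigid} show that $V=\sum x^j\partial_{x^j}$. Hence $g(V,V)=d\psi(V)=-12h$ and $2\psi-g(V,V)=4(h-2c)$. Neither this function nor $\psi$ vanishes on $M_c$. By Theorem \ref{thm:cone}, the pair is non-degenerate there and yields the metric $-L(\log|\psi|)=\bar g_c$. The remaining assertions are Proposition \ref{prop:complete} with $k=3$.
\end{proof}

\begin{thebibliography}{CdWM12}

\bibitem[ACD02]{ACD02}
D.~V. Alekseevsky, V.~Cort\'es and C.~Devchand, \emph{Special complex manifolds}, J. Geom. Phys. \textbf{42} (2002), 85--105.

\bibitem[CdWM12]{CdWM12}
G.~L. Cardoso, B.~de~Wit and S.~Mahapatra, \emph{Non-holomorphic deformations of special geometry and their applications}, arXiv:1206.0577.

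\bibitem[CM20]{CM20}
G.~L. Cardoso and T.~Mohaupt, \emph{Special geometry, Hessian structures and applications}, Phys. Rep. \textbf{855} (2020), 1--141, arXiv:1909.06240.

\bibitem[Cor02]{C02}
V.~Cort\'es, \emph{A holomorphic representation formula for parabolic hyperspheres}, Banach Center Publ. \textbf{57} (2002), 11--16, arXiv:math/0107037.

\bibitem[CDM18]{CDM18}
V.~Cort\'es, P.-S. Dieterich and T.~Mohaupt, \emph{ASK/PSK-correspondence and the r-map}, Lett. Math. Phys. \textbf{108} (2018), 1279--1306. Statements are numbered as in arXiv:1702.02400.

\bibitem[CHM12]{CHM12}
V.~Cort\'es, X.~Han and T.~Mohaupt, \emph{Completeness in supergravity constructions}, Commun. Math. Phys. \textbf{311} (2012), 191--213.

\bibitem[dWVP92]{dWVP92}
B.~de~Wit and A.~Van~Proeyen, \emph{Special geometry, cubic polynomials and homogeneous quaternionic spaces}, Commun. Math. Phys. \textbf{149} (1992), 307--333.

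\bibitem[Fre99]{F99}
D.~S. Freed, \emph{Special K\"ahler manifolds}, Commun. Math. Phys. \textbf{203} (1999), 31--52, arXiv:hep-th/9712042.

\end{thebibliography}
\end{document}
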